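\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[A short proof of kernel estimates]{A short proof of kernel estimates for nonautonomous Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weighted density bound of Kunze, Lorenzi and Rhandi for Kolmogorov operators with unbounded coefficients from one energy inequality on a ball and one differential inequality for level sets. The argument uses fewer assumptions and yields a sharper bound.
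\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq.cauchy}
\left\{\begin{array}{rlll}
\partial_t g(t,x)&=&\A(t)g(t,x), & (t,x)\in(s,1]\times\R^d,\\[1mm]
g(s,x)&=&f(x), & x\in\R^d,
\end{array}\right.
\end{equation}
with $0\le s<1$ and
\[
\A(t)=\sum_{i,j=1}^d q_{ij}(t,\cdot)D_{ij}+\sum_{j=1}^d F_j(t,\cdot)D_j .
\]
The coefficients may be unbounded. They are subject to three standing conditions.

\begin{hyp}\label{hyp1}\leavevmode
\begin{enumerate}
\item For some $\varsigma\in(0,1)$, all $q_{ij}$ and $F_j$ lie in $C^{\varsigma/2,\varsigma}_{\rm loc}([0,1]\times\R^d)$. The first order spatial derivatives of the $q_{ij}$ are continuous in $(0,1)\times\R^d$.
\item $Q=(q_{ij})$ is symmetric and $Q\ge\eta I$ for a constant $\eta>0$.
\item Some $0\le V\in C^2(\R^d)$, tending to $\infty$ as $|x|\to\infty$, satisfies $\A(t)V\le M$ for all $t\in[0,1]$, with a constant $M\ge0$.
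\end{enumerate}
\end{hyp}

By \cite{kll}, problem \eqref{eq.cauchy} has exactly one bounded classical solution $g=G(\cdot,s)f$ for each $f\in C_b(\R^d)$. The operators $G(t,s)$ form an evolution family, and $(G(t,s)f)(x)=\int f(y)\,p_{t,s}(x,dy)$ with probability measures $p_{t,s}(x,\cdot)$. Probability measures $(\mu_s)_{s\in[0,t]}$ form an \emph{evolution system of measures} if
\begin{equation}\label{eq.system}
\int_{\R^d} f\,d\mu_s=\int_{\R^d} G(r,s)f\,d\mu_r,\qquad 0\le s\le r\le t,\quad f\in C_b(\R^d).
\end{equation}
The basic example is $\mu_s=p_{t,s}(x,\cdot)$. For $0<s<t$, the measure $\mu_s$ has a continuous density $\rho(s,\cdot)$.

The main theorem of Kunze, Lorenzi and Rhandi \cite[Theorem 4.4]{klr} bounds $w\rho$, for a weight $w$, by integrals of time dependent Lyapunov functions. It extends results for bounded $Q$ from \cite{brs,mpr,spina,alr}; see \cite{ckpr} for Schr\"odinger type operators. Its proof first treats bounded $Q$, by a bootstrap in Krylov's spaces $\mathscr H^{p,1}$, a De Giorgi iteration and a truncation of the weight. It then approximates $Q$ and passes to the limit by compactness and tightness.

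Our purpose is to give a proof without these steps. We estimate $w\rho_n$, where $\rho_n\le\rho$ is the $L^2$-solution of the adjoint Dirichlet problem in a ball. The weight and the drift enter the energy inequality through a single function $H$, which contains only first derivatives. Integrating a differential inequality for the level sets then finishes the proof. This gives Theorem \ref{t.main}, of which \cite[Theorem 4.4]{klr} is a consequence (Corollary \ref{c.klr}). In Section 5 we apply it to polynomially growing coefficients and improve the time singularity in \cite[Theorem 5.3]{klr}.

Two earlier works are particularly close. Addona, Lorenzi and Porfido \cite[Section 4]{alp} already estimate Dirichlet kernels in balls, for autonomous systems. They retain a lemma on $\mathscr H^{p,1}$-solutions of inhomogeneous equations, which we do not need. Shaposhnikov \cite{sh} proves local bounds by Moser iteration, and the quantities which make up $H$ have counterparts in his energy inequality. His final bounds involve integrals of powers of $\|Q\|$, which occur neither in \cite{klr} nor here.

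The remaining ingredients are also known. Truncation at a level goes back to De Giorgi, and it is used in \cite{ffmp,klr} to obtain constants independent of $\|Q\|_\infty$. Replacing the iteration by a differential inequality is the device of \cite[Chapter 2, Lemma 5.1]{lu}. We absorb a power of the supremum as in \cite{mpr,klr}.

\subsection*{Notations}
$B_n$ is the open ball of radius $n$ about $0$, and $[\cdot,\cdot]$ is the pairing of $H^{-1}(B_n)$ with $H^1_0(B_n)$. Gradients refer to $x$. Lebesgue measure is written $|A|$, and $u_+=\max\{u,0\}$. We put $\tilde F_j=F_j-\sum_iD_iq_{ij}$, so that
\[
\A g=\diver(Q\nabla g)+\langle\tilde F,\nabla g\rangle .
\]

\section{Preliminaries}

From now on $t\in(0,1]$, an evolution system of measures $(\mu_s)_{s\in[0,t]}$ and numbers $0<a_0<b_0<t$ are given.

\subsection{The density}
We recall how $\rho$ is defined. For $f\in C_c^2(\R^d)$ one has $\partial_sG(t,s)f=-G(t,s)\A(s)f$ by \cite[Lemma 3.2]{kll}. Thus $s\mapsto\int f\,d\mu_s$ is Lipschitz continuous, with derivative $-\int\A(s)f\,d\mu_s$. It follows that
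\[
\int_0^t\int_{\R^d}(\partial_s\varphi-\A\varphi)\,d\mu_s\,ds=0,\qquad\varphi\in C_c^\infty((0,t)\times\R^d),
\]
first for products $\varphi_1(s)\varphi_2(x)$ and then, by density, in general. A finite measure satisfying this identity has a continuous density whenever $Q$, $Q^{-1}$, $\nabla q_{ij}$ and $F$ are locally bounded \cite[Corollary 3.9]{bkr}. As in \cite{klr}, $\rho$ denotes this density of $\mu_s(dx)\,ds$. By continuity in $s$, we have $\mu_s=\rho(s,x)\,dx$ for every $s\in(0,t)$. No quantitative information from \cite{bkr} will be used.

\subsection{Lyapunov functions}
The next lemma serves only to control the integrals which appear in the final estimates.

\begin{lem}\label{l.moment}
Let $0\le\Psi\in C([0,t]\times\R^d)\cap C^{1,2}((0,t)\times\R^d)$ satisfy $\partial_s\Psi\ge\A\Psi$. Suppose that $\Psi(s,x)\to\infty$ as $|x|\to\infty$, locally uniformly in $s\in[0,t)$. Then $\int\Psi(s)\,d\mu_s\le\int\Psi(t)\,d\mu_t$ for $0\le s<t$.
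\end{lem}

\begin{proof}
Let $g=G(\cdot,s)\min\{\Psi(s),N\}$, so that $g\le N$. If $s<t'<t$ and $n$ is large, then $g\le\Psi$ on the parabolic boundary of $(s,t']\times B_n$, hence inside by the maximum principle. By continuity $g(t)\le\Psi(t)$. Integrate against $\mu_t$, use \eqref{eq.system} and let $N\to\infty$.
\end{proof}

\subsection{Approximation on balls}
Let
\[
\E_n=L^2(a_0,b_0;H^1_0(B_n))\cap H^1(a_0,b_0;H^{-1}(B_n)).
\]
This space embeds into $C([a_0,b_0];L^2(B_n))$, and $C^1([a_0,b_0];H_0^1(B_n))$ is dense in it \cite[Chapter XVIII]{dl}. By density, the product rule holds for $\frac{d}{ds}\int ug\,dx$ and for $\partial_s(vu)$ when $u,g\in\E_n$ and $v\in C^1([a_0,b_0]\times\bar B_n)$. Likewise, in integrated form,
\begin{equation}\label{eq.chain}
\frac{d}{ds}\int_{B_n}(u-\ell)_+^2\,dx=2[\partial_su,(u-\ell)_+],\qquad u\in\E_n,\ \ell>0 .
\end{equation}
Indeed, if $u_j\to u$ in $\E_n$, then $(u_j-\ell)_+\to(u-\ell)_+$ in $C([a_0,b_0];L^2(B_n))$ and weakly in $L^2(a_0,b_0;H_0^1(B_n))$.

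We define $\rho_n\in\E_n$ by $\rho_n(b_0)=\rho(b_0)|_{B_n}$ and, for a.e.\ $s$,
\begin{equation}\label{eq.adjoint}
[\partial_s\rho_n,\varphi]=\int_{B_n}\langle Q\nabla\rho_n-\rho_n\tilde F,\nabla\varphi\rangle\,dx,\qquad\varphi\in H^1_0(B_n).
\end{equation}
The bilinear forms on the right are continuous in $s$, bounded on $H_0^1(B_n)$ and satisfy G{\aa}rding's inequality, uniformly in $s\in[a_0,b_0]$. For such forms Lions' theorem \cite[Chapter XVIII, \S3]{dl}, with time reversed, gives a unique solution in $\E_n$ for each final value in $L^2(B_n)$.

\begin{lem}\label{l.approx}
Let $s\in[a_0,b_0)$. Then $0\le\rho_n(s)\le\rho(s)$ a.e.\ in $B_n$, and $\int f\rho_n(s)\,dx\to\int f\rho(s)\,dx$ for all $0\le f\in C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
Let $0\le f\in C_c^\infty(B_n)$ and $g=G(\cdot,s)f$. By Schauder theory \cite[Theorem IV.5.2]{lsu}, the equation $\partial_rg_n=\A(r)g_n$ has a solution $g_n\in C^{1,2}([s,b_0]\times\bar B_n)$ which vanishes on $\partial B_n$ and satisfies $g_n(s)=f$. Integration by parts and \eqref{eq.adjoint} give $\int\rho_n\partial_rg_n\,dx=-[\partial_r\rho_n,g_n]$. So $\int\rho_ng_n\,dx$ is constant in time, and
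\[
\int_{B_n}f\rho_n(s)\,dx=\int_{B_n}g_n(b_0)\,d\mu_{b_0},\qquad\text{while}\qquad
\int_{\R^d}f\rho(s)\,dx=\int_{\R^d}g(b_0)\,d\mu_{b_0}.
\]
The maximum principle yields
\[
0\le g_n\le g\le g_n+\|f\|_\infty\,\frac{1+V+M(r-s)}{1+\min_{\partial B_n}V}\qquad\text{in }[s,b_0]\times B_n .
\]
The first two inequalities prove the first claim. The third shows that $g_n(b_0)\to g(b_0)$ pointwise, so the second claim follows by dominated convergence.
\end{proof}

\section{Results for a general weight}

Fix $k>d+2$ and put $\theta=(d+2)/k$. Let $v\in C^1([a_0,b_0]\times\R^d)$ be positive for $s<b_0$ and vanish for $s=b_0$. Define
\[
H=\frac{|Q^{1/2}\nabla v|}{v}+|Q^{-1/2}\tilde F|+\Big|\frac{\partial_sv}{v}\Big|^{1/2},\qquad
I_j=\int_{a_0}^{b_0}\int_{\R^d}H^jv\,d\mu_s\,ds\quad(j=0,k).
\]

\begin{thm}\label{t.weight}
There is a constant $C_0=C_0(d,\eta)$ such that, if $I_0$ and $I_k$ are finite,
\begin{equation}\label{eq.weight}
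v\rho\le\frac{C_0}{(1-\theta)^{d+3}}\,I_k^{\theta}\,I_0^{1-\theta}\qquad\text{in }[a_0,b_0]\times\R^d .
\end{equation}
\end{thm}

\begin{proof}
Let $u=v\rho_n\in\E_n$ and $S=\|u\|_\infty$; norms refer to $(a_0,b_0)\times B_n$ unless indicated otherwise. Since $0\le u\le v\rho$, the number $S$ is finite. Since $u$ is continuous with values in $L^2(B_n)$, we have $u(s)\le S$ a.e.\ for every $s$. By Lemma \ref{l.approx} and the continuity of $\rho$, it therefore suffices to bound $S$ by the right-hand side of \eqref{eq.weight}. We may assume $S>0$. For $0<\ell<S$ set
\[
z=(u-\ell)_+,\qquad A_\ell=\{(s,x):u(s,x)>\ell\}.
\]

\emph{Step 1: the energy inequality.} By \eqref{eq.chain} and \eqref{eq.adjoint} with $\varphi=vz$,
\[
\frac12\frac{d}{ds}\int_{B_n}z^2\,dx=\int_{B_n}\Big(\langle Q\nabla\rho_n-\rho_n\tilde F,\nabla(vz)\rangle+z\rho_n\partial_sv\Big)\,dx .
\]
The integrand vanishes a.e.\ outside $A_\ell$. On $A_\ell$ we have $0\le z\le u$ and $v\nabla\rho_n=\nabla z-u\nabla v/v$. With $X=Q^{1/2}\nabla z$ and $Y=Q^{1/2}\nabla v/v$, the integrand there equals
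\[
\langle X-uY-uQ^{-1/2}\tilde F,\,X+zY\rangle+zu\frac{\partial_sv}{v}
\ \ge\ |X|^2-uH|X|-u^2H^2\ \ge\ \frac{|X|^2-3u^2H^2}{2}.
\]
As $z(b_0)=0$, integration over $(s,b_0)$ gives
\begin{equation}\label{eq.energy}
\int_{B_n}z(s)^2\,dx+\eta\int_s^{b_0}\!\!\int_{B_n}|\nabla z|^2\,dx\,dr\le3\|uH\|_{L^2(A_\ell)}^2,\qquad s\in[a_0,b_0].
\end{equation}
Moreover, $u\le v\rho$ and $u\le S$ imply $\|uH\|_k\le S^{1-1/k}I_k^{1/k}$.
\smallskip

\emph{Step 2: the level sets.} Let $q=2+4/d$. For every $d\ge1$, the Gagliardo--Nirenberg inequality states that
\[
\int|f|^q\,dx\le c_d\Big(\int f^2\,dx\Big)^{2/d}\int|\nabla f|^2\,dx,\qquad f\in H^1(\R^d).
\]
Apply it to $z(s)\in H_0^1(B_n)$ and integrate in $s$. By \eqref{eq.energy}, $\|z\|_q\le c\|uH\|_{L^2(A_\ell)}$ with $c=c(d,\eta)$. Two applications of H\"older's inequality now give
\[
y(\ell):=\|(u-\ell)_+\|_1\le\|z\|_q\,|A_\ell|^{\frac12+\frac1{d+2}}\le c\|uH\|_k\,|A_\ell|^{1+\eps},\qquad
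\eps:=\frac1{d+2}-\frac1k>0 .
\]
The function $y(\ell)=\int_\ell^S|A_\lambda|\,d\lambda$ is Lipschitz continuous and positive on $[0,S)$, with $y(0)\le I_0$ and $y'(\ell)=-|A_\ell|$ a.e. The last inequality thus reads
\[
1\le-\big(c\|uH\|_k\big)^{\frac1{1+\eps}}\,y^{-\frac1{1+\eps}}\,y'\qquad\text{a.e.\ in }(0,S).
\]
Integrating over $(0,S)$ and raising to the power $1+\eps$, we obtain
\[
S^{1+\eps}\le(1+\eps^{-1})^{1+\eps}\,c\,\|uH\|_k\,y(0)^\eps\le(1+\eps^{-1})^{1+\eps}\,c\,S^{1-1/k}I_k^{1/k}I_0^\eps .
\]
Divide by $S^{1-1/k}$ and raise to the power $d+2$. Since $(d+2)\eps=1-\theta$, the result is
\[
S\le c^{d+2}\Big(\frac{d+3}{1-\theta}\Big)^{d+3}I_k^\theta I_0^{1-\theta}.\qedhere
\]
\end{proof}

\section{Pointwise bounds for evolution systems of measures}

We now choose the weight. The constants below are numbered as in \cite{klr}.

\begin{hyp}\label{hyp2}
Let $0<a_0<a<b<b_0<t$ and $k>d+2$. Let $0\le W_1\le W_2$ be continuous on $[a_0,b_0]\times\R^d$, put
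\[
\zeta_i(s)=\int_{\R^d}W_i(s)\,d\mu_s,\qquad Z_i=\int_{a_0}^{b_0}\zeta_i(s)\,ds\qquad(i=1,2),
\]
and assume $Z_2<\infty$. Let $1\le w\in C^1([a_0,b_0]\times\R^d)$ satisfy, on $[a_0,b_0]\times\R^d$,
\begin{gather*}
w\le c_1W_1,\qquad|Q\nabla w|\le c_2w^{\frac{k-1}k}W_1^{\frac1k},\qquad|\partial_sw|\le c_4w^{\frac{k-2}k}W_1^{\frac2k},\\
\Big|\sum_{i=1}^dD_iq_{ij}\Big|\le c_5w^{-\frac1k}W_2^{\frac1k}\quad(j=1,\dots,d),\qquad w|F|^k\le c_6W_2 .
\end{gather*}
\end{hyp}

This is implied by \cite[Hypothesis 4.1]{klr}. There $W_2\le V\in L^1(\mu_t)$, so Lemma \ref{l.moment} with $\Psi=V+Ms$ gives $Z_2<\infty$. We do not need the other assumptions made there, namely:
\begin{itemize}
\item the Lyapunov inequalities for $W_1$ and $W_2$, and those involving $\eta\Delta+F\cdot\nabla$;
\item the bound $W_2\le c_0V^{1-\sigma}$ and the boundedness of $w^{-2}\partial_sw$ and $w^{-2}\nabla w$;
\item the bounds on $\sum q_{ij}D_{ij}w$, $\Delta w$ and $Q\nabla W_1$, with constants $c_3$, $c_7$ and $c_8$.
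\end{itemize}

\begin{thm}\label{t.main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Put $\theta=(d+2)/k$ and
\[
\Sigma=\Big(c_2^k+c_4^{k/2}+\frac{k^{k/2}c_1}{(b_0-b)^{k/2}}\Big)Z_1+(c_5^k+c_6)Z_2 .
\]
Then, with a constant of the form $C=C_1(d,\eta)(1-\theta)^{-d-3}$,
\begin{equation}\label{eq.main}
w\rho\le C\,\Sigma^\theta(c_1Z_1)^{1-\theta}\qquad\text{in }(a,b)\times\R^d .
\end{equation}
\end{thm}

\begin{proof}
Let $\chi(s)=1-(s-b)_+^2/(b_0-b)^2$ and $v=\chi^{k/2}w$. Then $v\le w$, with equality for $s\le b$, and
\[
\frac{\nabla v}v=\frac{\nabla w}w,\qquad\chi\,\frac{|\partial_sv|}v\le\frac{|\partial_sw|}w+\frac k{b_0-b}.
\]
Set $L=\max\{1,\sqrt{d/\eta}\}$. Since $|Q^{-1/2}\xi|\le\eta^{-1/2}|\xi|$, Hypothesis \ref{hyp2} yields
\[
v^{\frac1k}H\le L\Big[c_2W_1^{\frac1k}+c_5W_2^{\frac1k}+(c_6W_2)^{\frac1k}+c_4^{\frac12}W_1^{\frac1k}+\Big(\frac k{b_0-b}\Big)^{\frac12}(c_1W_1)^{\frac1k}\Big].
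\]
Hence $I_k\le(5L)^k\Sigma$ and $I_0\le c_1Z_1$. Theorem \ref{t.weight} gives \eqref{eq.main} with $C_1=(5L)^{d+2}C_0$.
\end{proof}

\begin{cor}[{\cite[Theorem 4.4]{klr}}]\label{c.klr}
Under the same assumptions, for any $c_3,c_7,c_8\ge0$, we have in $(a,b)\times\R^d$
\begin{equation}\label{eq.klr}
\begin{aligned}
w\rho\le3C\bigg[&c_1\sup_{(a_0,b_0)}\zeta_1+(c_1^kc_8^k+c_2^k+c_5^k+c_6)Z_2+c_2^kc_6Z_2^2+c_2^2c_6^{\frac2k}Z_2^{\frac4k}\\
&+\Big(\frac{k^kc_1^2}{(b_0-b)^k}+c_2^{2k}+c_3^k+c_4^k+c_7^k\Big)Z_1^2\\
&+\Big(\frac{k^2c_1^{4/k}}{(b_0-b)^2}+c_2^4+c_3^2+c_4^2+c_7^2\Big)Z_1^{\frac4k}\bigg].
\end{aligned}
\end{equation}
\end{cor}

\begin{proof}
Using $Z_1\le Z_2$ and, twice, the inequality $x\le1+x^2$, we find
\[
\Sigma^\theta(c_1Z_1)^{1-\theta}\le\Sigma+c_1Z_1\le2+c_1Z_1+(c_2^k+c_5^k+c_6)Z_2+\Big(\frac{k^kc_1^2}{(b_0-b)^k}+c_4^k\Big)Z_1^2 .
\]
Finally $2+c_1Z_1\le3c_1\sup\zeta_1$, because $c_1W_1\ge w\ge1$ and $b_0-a_0\le1$.
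\end{proof}

\begin{rem}
The statement in \cite{klr} names only $d$ and $\eta$ as parameters of the constant, but its dependence on the fixed exponent $k$ is recorded in the proof of \cite[Theorem 4.2]{klr}. Our $C$ is bounded in terms of $d$ and $\eta$ alone for $k\ge d+3$. The following example shows that no constant in \eqref{eq.klr} can serve for all $k>d+2$.

Let $t=1$, $Q=I$, $a<\frac12<b$ and $P_j=\{|s-\frac12|<4^{-j},\,|x|<2^{-j}\}$. Take $\psi\in C_c^\infty((-1,1)\times B_1)$ equal to $x_1$ on $(-\frac14,\frac14)\times B_{1/2}$, and set
\[
\psi_N(s,x)=\sum_{j=1}^N\frac{\psi(4^j(s-\frac12),2^jx)}{j2^j},\qquad h_N=(\partial_s+\Delta)\psi_N .
\]
The $j$-th summand is supported in $P_j$ and equals $x_1/j$ on $P_{j+1}$. Therefore $D_1\psi_N\ge-\|D_1\psi\|_\infty$ and $D_1\psi_N(\frac12,0)=\sum_{j\le N}j^{-1}$, while $\|h_N\|_{d+2}^{d+2}$ is a fixed multiple of $\sum_{j\le N}j^{-d-2}$. Let $\gamma$ be the standard Gaussian density. For a small $\delta>0$, independent of $N$, we have $\rho:=\gamma+\delta D_1\psi_N\ge\gamma/2$. The smooth drift $F:=(\nabla\gamma+\delta h_Ne_1)/\rho$ equals $-x$ outside $P_1$, and $\partial_s\rho+\Delta\rho=\diver(\rho F)$. Integration by parts with a spatial cutoff, whose error terms vanish by Gaussian decay, shows that $\int g\rho\,dx$ is constant in time for bounded solutions $g$ of \eqref{eq.cauchy}. So the measures $\rho(s,x)\,dx$ form an evolution system.

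All assumptions of \cite[Theorem 4.4]{klr} hold with $w=1$, $W_1=1+|x|^2$, $W_2=(W_1+|F|^2)^{k/2}$, $V$ a large multiple of $W_1^k$, and $c_1=\dots=c_8=2$. The quantity $\sup\zeta_1$ is bounded in $N$. So is $Z_2$ if $k=d+2$, and hence, by dominated convergence, also for suitable $k=k_N\in(d+2,d+3)$. The bracket in \eqref{eq.klr} then stays bounded, whereas $\rho(\frac12,0)\to\infty$.
\end{rem}

\section{Pointwise bounds for the transition kernels}

We conclude with coefficients of polynomial growth. Write $\omega(x)=(1+|x|^2)^{1/2}$. In this section $c,C,C'$ denote positive constants independent of all time and space variables.

\begin{hyp}\label{hyp3}
Parts (1) and (2) of Hypothesis \ref{hyp1} hold. There are $m\ge0$, $p>\max\{m-1,1\}$ and $\Lambda,\kappa>0$ such that $|D_iq_{ij}|\le C\omega^m$, $|F|\le C\omega^p$ and, as $|x|\to\infty$, uniformly in time,
\[
Q\le(\Lambda+o(1))|x|^mI,\qquad\langle F,x\rangle\le-(\kappa+o(1))|x|^{p+1}.
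\]
We put $\beta=p+1-m$ and fix $\alpha>\beta/(p-1)$.
\end{hyp}

Since $m<p+1$, Hypothesis \ref{hyp1}(3) then holds with $V=\omega^2$. We use the Lyapunov functions of \cite{spina,alr,klr}.

\begin{lem}\label{l.exp}
Assume Hypothesis \ref{hyp3}. Let $0<\delta<\kappa/(\Lambda\beta)$ and $W(r,x)=\exp(\delta(t-r)^\alpha\omega(x)^\beta)$. Then $\int W(r,y)\,p_{t,r}(x,dy)\le C$ for $0\le r<t\le1$ and $x\in\R^d$.
\end{lem}

\begin{proof}
Let $U=\omega^\beta$. Its second order term $\sum q_{ij}D_{ij}U$ is $O(|x|^{p-1})$, and $2\beta-2+m=\beta+p-1$. Thus
\[
\A U+\delta\langle Q\nabla U,\nabla U\rangle\le\beta\big(\delta\beta\Lambda-\kappa+o(1)\big)|x|^{\beta+p-1},
\]
and the left-hand side is at most $C-c\,\omega^{\beta+p-1}$ everywhere. With $\tau=t-r\le1$, $R=\tau^{1/(p-1)}\omega$ and $\lambda=\alpha-\beta/(p-1)>0$, we get
\begin{align*}
\frac{\A W-\partial_rW}{\delta W}&\le\alpha\tau^{\alpha-1}\omega^\beta+\tau^\alpha(C-c\,\omega^{\beta+p-1})\\
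&=C\tau^\alpha+\tau^{\lambda-1}R^\beta(\alpha-cR^{p-1})\le C'\tau^{\lambda-1}.
\end{align*}
So Lemma \ref{l.moment} applies to $\Psi=W\exp(-\delta C'\tau^\lambda/\lambda)$, and $\Psi(t)\equiv1$.
\end{proof}

\begin{thm}\label{t.kernel}
Assume Hypothesis \ref{hyp3} and let $0<\delta_0<\kappa/(\Lambda\beta)$. Then, for $0<s<t\le1$ and $x,y\in\R^d$, the density of $p_{t,s}(x,\cdot)$ satisfies
\begin{equation}\label{eq.kernel}
p_{t,s}(x,y)\le C\,(t-s)^{1-\alpha(d+2)\max\{p,m\}/\beta}\,e^{-\delta_0(t-s)^\alpha|y|^\beta}.
\end{equation}
\end{thm}

In \cite[Theorem 5.3]{klr}, a number $k>d+2$ stands in place of $d+2$, and a second power of $t-s$ is added.

\begin{example}
The operator $\Lambda\Delta-\kappa|x|^{p-1}\langle x,\nabla\rangle$ satisfies Hypothesis \ref{hyp3} with $m=0$. Its invariant density is proportional to $\exp(-\kappa|x|^\beta/(\Lambda\beta))$. Integrating \eqref{eq.kernel} in $x$ against this density, with $t-s$ close to $1$, shows that the threshold for $\delta_0$ cannot be raised. In particular, the assumption $Q\le\Lambda(1+|x|^m)I$ of \cite{klr} corresponds to our $\Lambda$ when $m>0$, but has to be counted as $2\Lambda$ when $m=0$.
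\end{example}

\begin{proof}[Proof of Theorem \ref{t.kernel}]
Let $\mu_r=p_{t,r}(x,\cdot)$ and $\tau=t-s$. Choose $a_0=\max\{s/2,s-\tau\}$, $a\in(a_0,s)$, $b=s+\tau/4$ and $b_0=s+\tau/2$, so that $\tau/2\le t-r\le2\tau$ for $r\in[a_0,b_0]$. Let $w=\exp(\delta_0(t-r)^\alpha\omega^\beta)$, and take $W_1=W_2=W$ from Lemma \ref{l.exp} with some $\delta>\delta_0$. Then $Z_1=Z_2\le C\tau$. On $[a_0,b_0]\times\R^d$ we have, for each fixed $\sigma\ge0$,
\[
|Q\nabla w|\le C\omega^pw,\qquad|\partial_rw|\le C\tau^{\alpha-1}\omega^\beta w,\qquad\omega^\sigma\le C\tau^{-\alpha\sigma/\beta}(W/w)^{1/k}.
\]
Put $N=\tau^{-\alpha\max\{p,m\}/\beta}$; then $N\ge\tau^{-1}\ge1$ because $\alpha p>\beta$. Hypothesis \ref{hyp2} therefore holds with $c_1=1$, $c_2=c_5=CN$, $c_4=CN^2$ and $c_6=CN^k$, and $\Sigma\le CN^k\tau$. Now \eqref{eq.main} gives $w\rho\le CN^{d+2}\tau$, which implies \eqref{eq.kernel}.
\end{proof}

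\begin{thebibliography}{99}

\bibitem{alp} D. Addona, L. Lorenzi and M. Porfido, \emph{Kernel estimates for parabolic systems of partial differential equations with unbounded coefficients}, arXiv:2412.15935.

\bibitem{alr} A. Aibeche, K. Laidoune and A. Rhandi, \emph{Time dependent Lyapunov functions for some Kolmogorov semigroups perturbed by unbounded potentials}, Arch. Math. \textbf{94} (2010), 565--577.

\bibitem{bkr} V.\,I. Bogachev, N.\,V. Krylov and M. R\"ockner, \emph{On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions}, Comm. Partial Differential Equations \textbf{26} (2001), 2037--2080.

\bibitem{brs} V.\,I. Bogachev, M. R\"ockner and S.\,V. Shaposhnikov, \emph{Global regularity and bounds for solutions of parabolic equations for probability measures}, Theory Probab. Appl. \textbf{50} (2006), 561--581.

\bibitem{ckpr} L. Caso, M. Kunze, M. Porfido and A. Rhandi, \emph{General kernel estimates of Schr\"odinger type operators with unbounded diffusion terms}, arXiv:2204.12146.

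\bibitem{dl} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{ffmp} S. Fornaro, N. Fusco, G. Metafune and D. Pallara, \emph{Sharp upper bounds for the density of some invariant measures}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{139} (2009), 1145--1161.

\bibitem{kll} M. Kunze, L. Lorenzi and A. Lunardi, \emph{Nonautonomous Kolmogorov parabolic equations with unbounded coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 169--198.

\bibitem{klr} M. Kunze, L. Lorenzi and A. Rhandi, \emph{Kernel estimates for nonautonomous Kolmogorov equations}, arXiv:1308.1926 (2013).

\bibitem{lsu} O.\,A. Ladyzhenskaya, V.\,A. Solonnikov and N.\,N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{lu} O.\,A. Ladyzhenskaya and N.\,N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

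\bibitem{mpr} G. Metafune, D. Pallara and A. Rhandi, \emph{Global properties of transition probabilities of singular diffusions}, Theory Probab. Appl. \textbf{54} (2010), 68--96.

\bibitem{sh} S.\,V. Shaposhnikov, \emph{On estimates of solutions of Fokker--Planck--Kolmogorov equations with potential terms and non uniformly elliptic diffusion matrices}, arXiv:1307.5963.

\bibitem{spina} C. Spina, \emph{Kernel estimates for a class of Kolmogorov semigroups}, Arch. Math. \textbf{91} (2008), 265--279.

\end{thebibliography}

\end{document}
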